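\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mat}{\F_q^{n\times m}}
\newcommand{\sq}{\F_q^{m\times m}}
\newcommand{\qbin}[2]{\textnormal{bin}_q(#1,#2)}

\title{A Block-by-Block Proof of the Sparseness of MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T71, 05A16}

\begin{document}

\begin{abstract}
Gruica and Ravagnani proved that the density of linear $n\times m$ MRD codes of minimum distance $d$ is in $O(q^{-(d-1)(n-d+1)+1})$ as the field size $q$ grows. We give a short proof of this theorem. A systematic generator matrix of such a code has $(d-1)(n-d+1)$ free square blocks, and we show that each block after the first costs a factor of at least $q$. The resulting inequality holds for every $q$ with constant $1$, and its exponent improves from quadratic to cubic in $n$. We also give a direct proof of the explicit bounds of Gruica and Ravagnani on common complements and on the number of MRD codes.
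\end{abstract}

\maketitle

\section*{Introduction}

A linear space of $n\times m$ matrices over $\F_q$, with $m\ge n$, whose non-zero elements all have rank at least $d$ has dimension at most $m(n-d+1)$. This bound is due to Delsarte~\cite{D}, and the spaces attaining it are called \emph{maximum rank distance} (MRD) \emph{codes}. Their \emph{density} is the proportion they make up among all subspaces of that dimension.

Byrne and Ravagnani~\cite{BR} and Antrobus and Gluesing-Luerssen~\cite{AG} showed that for $d\ge2$ the density stays away from $1$ as $q\to+\infty$. Gluesing-Luerssen~\cite{G} showed that it tends to $0$ when $m=n=d=3$. Gruica and Ravagnani~\cite{GR} then settled the general case: they obtained an explicit upper bound, and proved that the density is in
\[
O\left(q^{-(d-1)(n-d+1)+1}\right)\quad\text{as } q\to+\infty .
\]
Their proof of this estimate applies the second moment method to the set of all matrices of rank less than $d$. It combines incidence counts in the Grassmannian with the asymptotic size of that set. More recently, Asgarli, Duan, Kaplan and Lai~\cite{ADKL} approached density questions for rank-metric codes through linear sections of varieties and the Lang--Weil bound.

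In this paper we build the code one piece at a time. In systematic form, an MRD code is an $(n-d+1)\times(d-1)$ array of square matrices. Once the earlier blocks are fixed, at most a fraction $q^{1-\max\{i,j\}}$ of all matrices can occupy position $(i,j)$. Thus every block except the corner one contributes a factor of $1/q$ or less, which explains the exponent above and usually improves it. The only tool besides linear algebra is Chebyshev's inequality for identically distributed, pairwise independent events. The argument never counts matrices of low rank, and it needs no formula for $q$-binomial coefficients and no asymptotic estimate.

The explicit bound of~\cite{GR} is a separate statement, proved there with the theorem of Crapo and Rota and Stanley's Modular Factorization Theorem. We show that one count of projections can replace both.

\bigskip
\noindent\textbf{Outline.} Section~\ref{sec:problem} fixes the notation and states the sparseness theorem. Section~\ref{sec:free} bounds the number of choices for one block, and Section~\ref{sec:density} deduces the theorem in a stronger form. Section~\ref{sec:compl}, which is independent of the previous two, proves the explicit bounds of~\cite{GR}.

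\section{Problem Formulation}\label{sec:problem}

We begin with the terminology, which follows~\cite{GR}.

\begin{notation}
Throughout, $q$ is a prime power and $m,n,d$ are integers with $m\ge n\ge2$ and $1\le d\le n$. We put
\[
a:=n-d+1,\qquad b:=d-1,
\]
so that $a+b=n$. Elements of $\F_q^m$ are row vectors, and $\qbin{N}{k}$ is the number of $k$-subspaces of $\F_q^N$.
\end{notation}

\begin{definition}
An \textbf{MRD code} of minimum distance $d$ is a subspace $\mC\le\mat$ of dimension $ma$ whose non-zero elements all have rank at least $d$. The \textbf{density} $\delta_q(n\times m,ma,d)$ is the number of these codes divided by $\qbin{mn}{ma}$.
\end{definition}

Our goal is the following result.

\begin{theorem}[see {\cite[Theorem 5.9]{GR}}]\label{thm:GR}
As $q\to+\infty$ we have $\delta_q(n\times m,ma,d)\in O(q^{-ab+1})$ and
\[
\delta_q(n\times m,ma,d)\longrightarrow
\begin{cases}
1&\text{if } d=1,\\
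\sum_{i=0}^m (-1)^i/i!&\text{if } n=d=2,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\section{Counting Free Sequences of Matrices}\label{sec:free}

This section contains the one estimate on which our proof rests. It concerns the following notion, which describes the spaces of invertible matrices familiar from semifield theory.

\begin{definition}
A sequence $(A_1,\dots,A_h)$ in $\sq$ is \textbf{free} if the vectors $v,vA_1,\dots,vA_h$ are linearly independent for every non-zero $v\in\F_q^m$.
\end{definition}

Initial segments of a free sequence are free. A single matrix is free exactly when it has no eigenvalue in $\F_q$, that is, when it is \emph{spectrum-free} in the sense of~\cite{AG}.

\begin{lemma}\label{lem:extend}
Let $h\ge1$ and $A_1,\dots,A_{h-1}\in\sq$. The proportion of matrices $B\in\sq$ for which $(A_1,\dots,A_{h-1},B)$ is free is at most $q^{1-h}$.
\end{lemma}

\begin{proof}
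We may assume that $(A_1,\dots,A_{h-1})$ is free, as otherwise there is no such $B$. Choose $B$ uniformly at random. For each of the $q^{m-1}$ vectors $v\in\F_q^m$ with first coordinate $1$, consider the event
\[
vB\in\langle v,vA_1,\dots,vA_{h-1}\rangle .
\]
The span has dimension $h$, so the event has probability $q^{h-m}$. Two distinct such vectors $v,w$ are linearly independent, so $(vB,wB)$ is uniform on $\F_q^m\times\F_q^m$. Hence the events are pairwise independent, and the number $Z$ of those that occur satisfies
$\operatorname{Var}(Z)\le\E Z=q^{h-1}$.
If the extended sequence is free, then $Z=0$. By Chebyshev's inequality this has probability at most $\operatorname{Var}(Z)/(\E Z)^2\le q^{1-h}$.
\end{proof}

\section{The Density Function of MRD Codes}\label{sec:density}

We now apply Lemma~\ref{lem:extend} to the blocks of a code in systematic form. The closest earlier result is~\cite[Theorem VII.6]{AG}, which gives
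\[
\limsup_{q\to+\infty}\,\delta_q(n\times m,ma,d)\le\Bigl(\,\sum_{i=0}^m\frac{(-1)^i}{i!}\Bigr)^{ab}.
\]
That bound amounts to asking each block separately to be spectrum-free; see also~\cite[Section~7]{GR}. We borrow the decomposition into blocks from these works. What we add is the constraint that a block inherits from the earlier blocks in its row and column.

\begin{notation}
For an $a\times b$ array $T=(T_{ij})$ of matrices in $\sq$, let $\mC_T\le\mat$ be the space of matrices with rows $x_1,\dots,x_a,y_1,\dots,y_b$, where $x_1,\dots,x_a\in\F_q^m$ are arbitrary and
\[
y_j=x_1T_{1j}+\dots+x_aT_{aj}\qquad(1\le j\le b).
\]
The $q^{m^2ab}$ arrays give pairwise distinct subspaces, each of dimension $ma$.
\end{notation}

\begin{lemma}\label{lem:array}
Let $d\ge2$. Every MRD code of minimum distance $d$ equals $\mC_T$ for an array $T$ all of whose rows and columns are free.
\end{lemma}

\begin{proof}
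A codeword whose first $a$ rows vanish has rank at most $b<d$, so it is zero. Projection onto the first $a$ rows is therefore injective on the code, and bijective by dimension. Hence the code is some $\mC_T$. Fix a non-zero $v\in\F_q^m$.

For row $i$, take the codeword with $x_i=v$ and all other $x_{i'}$ zero. Its row space is spanned by the $d$ vectors $v,vT_{i1},\dots,vT_{ib}$. Its rank is at least $d$, so these vectors are independent.

For column $j$, suppose that $\sum_i\lambda_i\,vT_{ij}\in\langle v\rangle$ with the $\lambda_i\in\F_q$ not all zero. In the non-zero codeword with $x_i=\lambda_iv$ for all $i$, the rows $x_1,\dots,x_a,y_j$ all lie in $\langle v\rangle$. There are only $b-1$ other rows, so the rank is at most $b<d$, a contradiction.
\end{proof}

The main result of the paper follows by multiplying the numbers of choices.

\begin{theorem}\label{thm:main}
For every prime power $q$ we have
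\[
\delta_q(n\times m,ma,d)\le q^{-e}\le q^{-ab+1},\qquad\text{where}\quad e:=\sum_{i=1}^a\sum_{j=1}^b\bigl(\max\{i,j\}-1\bigr).
\]
\end{theorem}

\begin{proof}
Every summand with $(i,j)\ne(1,1)$ is at least $1$, so $e\ge ab-1$. If $d=1$, then $e=0$ and we are done. Let $d\ge2$ and build an array as in Lemma~\ref{lem:array} row by row, from left to right. The block $T_{ij}$ must make both
\[
(T_{1j},\dots,T_{ij})\qquad\text{and}\qquad(T_{i1},\dots,T_{ij})
\]
free, and the other terms of these sequences have already been chosen. Lemma~\ref{lem:extend}, applied to the longer sequence, leaves at most $q^{m^2+1-\max\{i,j\}}$ choices for $T_{ij}$. Hence there are at most $q^{m^2ab-e}$ MRD codes, among at least $q^{m^2ab}$ subspaces of dimension $ma$.
\end{proof}

Only the exceptional limit in Theorem~\ref{thm:GR} remains. It is due to Antrobus and Gluesing-Luerssen~\cite[Corollary VII.5]{AG} and is quoted from there in~\cite{GR}. To be self-contained, we include a standard argument with companion matrices.

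\begin{proof}[Proof of Theorem~\ref{thm:GR}]
Theorem~\ref{thm:main} gives the asymptotic estimate. It also gives the limit $0$ when $d\ge2$ and $n\ge3$, because then $ab\ge2$. For $d=1$ the density is $1$.

Let $n=d=2$. The MRD codes are the spaces $\mC_T$ with $T$ a single matrix having no eigenvalue in $\F_q$. As $\qbin{2m}{m}\sim q^{m^2}$, we need the limiting proportion of such matrices. Fix a non-zero $u\in\F_q^m$ and consider the matrices $T$ for which $u,uT,\dots,uT^{m-1}$ is a basis. Such a $T$ is specified by this basis and by its characteristic polynomial, which records the coordinates of $uT^m$. Any basis starting with $u$ can be paired with any monic polynomial of degree $m$. These matrices thus number $q^m\prod_{i=1}^{m-1}(q^m-q^i)\sim q^{m^2}$, and their characteristic polynomials are equidistributed. By inclusion--exclusion, the proportion of monic polynomials of degree $m$ without roots in $\F_q$ is $\sum_{i=0}^m(-1)^i\binom{q}{i}q^{-i}$, which tends to $\sum_{i=0}^m(-1)^i/i!$.
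\end{proof}

\begin{remark}
Let $d\ge2$, $s=\min\{a,b\}$ and $t=\max\{a,b\}$. Summing $\max\{i,j\}-1=(j-1)+\max\{i-j,0\}$ over $i\le s$ and $j\le t$ gives
\[
e=s\binom{t}{2}+\binom{s+1}{3}.
\]
This exceeds $ab-1$ exactly when $t\ge3$, and in particular whenever $n\ge5$. For $d\in\{2,n\}$ the exponent $n-2$ of~\cite{GR} becomes $\binom{n-1}{2}$. When $d/n$ tends to a constant in $(0,1)$, it becomes cubic in $n$ instead of quadratic. We do not know of an earlier bound of this strength for general parameters. It is not sharp in general: for $m=n=d$ an odd prime, the density has order $q^{-n^3+3n^2-n}$; see~\cite{G,GRSZ}.
\end{remark}

\section{Upper and Lower Bounds for Common Complements}\label{sec:compl}

In this section we prove the explicit bounds of~\cite[Theorems 3.6 and 5.7]{GR}. The Cauchy--Schwarz step and the description of MRD codes as common complements are those of~\cite{GR}. The simplification is Lemma~\ref{lem:two}, which takes the place of the lattice theory in~\cite[Section~2]{GR}.

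\begin{notation}
Let $X$ be a vector space over $\F_q$ of dimension $N=k+r$, with $k,r\ge1$. Put $\varphi_j:=\prod_{i=1}^j(1-q^{-i})$, the probability that $j$ independent uniform vectors of $\F_q^j$ form a basis. For $0\le\ell\le r$ let
\[
\nu_q(N,k,\ell):=\qbin{N}{k}-2q^{kr}+q^{kr}\varphi_{r-\ell}.
\]
This is the quantity of~\cite[Notation 2.1]{GR}, since $q^{kr}\varphi_{r-\ell}=q^{(k-r+\ell)r}\prod_{i=\ell}^{r-1}(q^r-q^i)$.
\end{notation}

\begin{lemma}\label{lem:two}
Let $A,B\le X$ be $r$-spaces with $\dim(A\cap B)=\ell$. Exactly $\nu_q(N,k,\ell)$ of the $k$-subspaces of $X$ meet both $A$ and $B$ non-trivially.
\end{lemma}

\begin{proof}
The complements of $A$ correspond, by taking kernels, to the $q^{kr}$ linear maps $P:X\to A$ that fix $A$ pointwise. Choose $P$ uniformly, and extend a basis of $A\cap B$ to a basis of $B$ by vectors $w_1,\dots,w_{r-\ell}$. These are linearly independent modulo $A$, so their images under $P$ are independent uniform vectors of $A$. The kernel of $P$ is a complement of $B$ exactly when $P$ is injective on $B$, that is, when these images give a basis of $A/(A\cap B)$. So $A$ and $B$ have $q^{kr}\varphi_{r-\ell}$ common complements, and inclusion--exclusion concludes the proof.
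\end{proof}

\begin{theorem}[see {\cite[Theorem 3.6]{GR}}]\label{thm:compl}
Let $\mA$ be a non-empty family of $r$-subspaces of $X$, and let $\mF$ be the set of $k$-subspaces that are not common complements of its members. Then
\[
\frac{|\mA|^2\,\nu_q(N,k,r)^2}{\sum_{(A,B)\in\mA^2}\nu_q(N,k,\dim(A\cap B))}\le|\mF|\le|\mA|\,\nu_q(N,k,r).
\]
\end{theorem}

\begin{proof}
For $W\in\mF$, let $z(W)\ge1$ be the number of members of $\mA$ that meet $W$ non-trivially. By Lemma~\ref{lem:two},
\[
\sum_{W\in\mF}z(W)=|\mA|\,\nu_q(N,k,r),\qquad \sum_{W\in\mF}z(W)^2=\sum_{(A,B)\in\mA^2}\nu_q(N,k,\dim(A\cap B)).
\]
Both sums are positive, since $k,r\ge1$. Now use $|\mF|\le\sum z(W)$ and the Cauchy--Schwarz inequality $(\sum z(W))^2\le|\mF|\sum z(W)^2$.
\end{proof}

\begin{corollary}[see {\cite[Theorem 5.7]{GR}}]
Let $d\ge2$ and $k=ma$. Let $\theta_q(n,b,i)$ be the number of ordered pairs of $b$-subspaces of $\F_q^n$ whose intersection has dimension $i$. Then
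\[
\delta_q(n\times m,k,d)\le1-\frac{\qbin{n}{b}^2\,\nu_q(mn,k,mb)^2}{\qbin{mn}{k}\sum_{i=0}^{b}\nu_q(mn,k,mi)\,\theta_q(n,b,i)}.
\]
\end{corollary}

\begin{proof}
For $U\le\F_q^n$, let $A_U\le\mat$ consist of the matrices with all columns in $U$. Then $\dim A_U=m\dim U$ and $A_U\cap A_{U'}=A_{U\cap U'}$. The $\qbin{n}{b}$ spaces $A_U$ with $\dim U=b$ have as their union the set of matrices of rank less than $d$, so their common complements are the MRD codes. Apply the lower bound of Theorem~\ref{thm:compl} to this family and divide by $\qbin{mn}{k}$.
\end{proof}

\end{document}
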